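\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\OO{\mathcal{O}}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}
\def\PP{\mathcal{P}}
\def\MM{\mathcal{M}}
\def\LL{\mathcal{L}^{\TT}}
\def\RE{\operatorname{Re}}
\def\IM{\operatorname{Im}}
\def\pr{\operatorname{pr}}
\def\sgn{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Complex geodesics and semitube domains]{Short proofs of two theorems on complex geodesics and semitube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Zaj\k{a}c and Zapa\l owski describing the boundary measures of complex geodesics in a convex domain in $\CC^n$. The condition on the singular part is obtained by comparing the geodesic with a single disc and taking a mean value over a circle. We also give a short proof of their theorem on $\CC$-convex semitube domains, in a sharp form.
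\end{abstract}

\maketitle

\section{Introduction}

The paper \cite{ZZ} has two main results: a necessary condition for complex geodesics in convex domains (Theorem 3.7 there) and a convexity criterion for semitube domains (Theorem 4.1 there). We give simpler proofs of both, in Sections~\ref{s:geo} and~\ref{s:semi} respectively. No result of \cite{ZZ}, or of its predecessors \cite{Z1} and \cite{Z2}, is assumed.

\subsection{Complex geodesics}
Let $D\subset\CC^n$ be a domain and let $\DD$ be the unit disc. A holomorphic map $\varphi:\DD\to D$ is a \emph{complex geodesic} if $f\circ\varphi=\mathrm{id}_\DD$ for some holomorphic $f:D\to\DD$, called a \emph{left inverse} of $\varphi$. As in \cite{ZZ}, we work in the class $\mathcal A^n_d$, $0\le d\le n$, of convex domains whose maximal real affine subspaces are translates of $\{0\}^{n-d}\times(i\RR)^d$. Up to complex affine isomorphisms, these are all the convex domains without complex lines.

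In a bounded convex domain, geodesics are characterized by a supporting hyperplane condition on their radial limits (see \cite{L}, \cite{RW}, \cite[Section 8.2]{JP}). In an unbounded domain the boundary measure of a geodesic may also have a singular part. This was analysed for tubes in \cite{Z1} and \cite{Z2}, and for all of $\mathcal A^n_d$ in \cite[Theorem 3.7]{ZZ}, which is Theorem~\ref{t:geo} below. We know of no earlier proof of that theorem other than the original one.

The central step in \cite{ZZ} is Lemma 3.6. There one proves that certain auxiliary functions $\psi_z$ have absolutely continuous boundary measures. One then finds the sign of the singular contribution by a limit on the circle, applies the first step again to the absolutely continuous part of $\varphi$, and compares the outcomes. We need none of these steps. The hypothesis of the theorem is an inequality valid for all $\lambda\in\DD$ and $z\in\overline D$. We put $z=g(\lambda)$ for one suitable disc $g$ and average over $|\lambda|=r$. This shows directly that the measure in question has total variation zero.

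The supporting facts become shorter too. An identity for the Schwarz kernel replaces the weak-$*$ argument behind \cite[Observation 3.5]{ZZ}. One first-order expansion replaces the estimates in \cite[Lemma 3.2]{ZZ}, and \cite[Observation 2.2]{ZZ} is not needed. The construction of a left inverse (Lemma~\ref{l:inverse}) is the known one, and is included for completeness.

\subsection{$\CC$-convexity}
A domain is \emph{$\CC$-convex} if its non-empty intersections with complex lines are connected and simply connected. A domain $G\subset\CC^n$, $n>1$, is a \emph{semitube} if it is invariant under imaginary translations of the last coordinate. Equivalently,
$$
G=\mathcal S_B:=\{z:(\RE z_1,\IM z_1,\dots,\RE z_{n-1},\IM z_{n-1},\RE z_n)\in B\}
$$
for a domain $B\subset\RR^{2n-1}$. For $n=2$ such domains were studied in \cite{BD} and \cite{KWZ}.

By \cite[Theorem 4.1]{ZZ}, a $\CC$-convex semitube $\mathcal S_B$ is convex if $\partial B$ contains no line parallel to the last axis. The proof there uses linear convexity, the connectedness of the set of supporting complex hyperplanes at a boundary point, and limits in a Grassmannian in two separate cases. Of these we use only linear convexity. Our argument also shows that the only non-convex $\CC$-convex semitubes are products with $\CC$ (Theorem~\ref{t:semi}).

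\section{Preliminaries}

We write $\TT=\partial\DD$, $\LL$ for arc length on $\TT$, $e_1,\dots,e_n$ for the standard basis, and $z\bullet v=\sum z_jv_j$. An upper star denotes a radial limit, and $\OO(X,Y)$ is the set of holomorphic maps from $X$ to $Y$. All measures are finite Borel measures on $\TT$, possibly vector-valued. Put
$$
K_\zeta(\lambda):=\frac{\zeta+\lambda}{\zeta-\lambda},\qquad
\KK[\mu]:=\frac1{2\pi}\int_\TT K_\zeta\,d\mu(\zeta),\qquad
\PP[\mu]:=\frac1{2\pi}\int_\TT\RE K_\zeta\,d\mu(\zeta).
$$
The Poisson integral $\PP[\mu]$ determines $\mu$. We use three classical facts (see \cite{K}).
\begin{enumerate}
\item[(H)] (Herglotz) A harmonic function on $\DD$ bounded above by $c$ equals $\PP[\mu]$ for a real measure $\mu\le c\,\LL$.
\item[(F)] (Fatou) The functions $\KK[\mu]$ and $\PP[\mu]$ have radial limits $\LL$-a.e., and $\PP[\mu]^*\,d\LL$ is the absolutely continuous part of $\mu$.
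\item[(R)] (F. and M. Riesz) A function $q\in\OO(\DD,\CC)$ is in the Hardy space $H^1$ if and only if $q=\PP[\mu]$ for a complex measure $\mu$. In that case $\mu$ is absolutely continuous, and $q^*\ne0$ a.e.\ unless $q\equiv0$.
\end{enumerate}

An $\RR^n$-valued measure $\mu$ is the \emph{boundary measure} of $\varphi\in\OO(\DD,\CC^n)$ if $\RE\varphi=\PP[\mu]$. The maps having one form the class $\MM^n$. For such a map we set $\varphi^s:=\KK[\mu_s]$ and $\varphi^a:=\varphi-\varphi^s$, where $\mu_s$ is the singular part of $\mu$.

Let $\HH^1$ be the set of polynomials $k(\lambda)=a+b\lambda+\bar a\lambda^2$ with $a\in\CC$, $b\in\RR$. These are the entire functions for which $\bar\zeta k(\zeta)$ is real on $\TT$. For $q\in\OO(\DD,\CC)$ define the holomorphic function
$$
T[q](\lambda):=\frac{q(\lambda)-q(0)}{\lambda}+\lambda\,\overline{q(0)}.
$$
The operator $T$ is $\RR$-linear, $T[q](0)=q'(0)$, and
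\begin{equation}\label{e:ReT}
\RE T[q](\lambda)=\RE\frac{q(\lambda)-(1-|\lambda|^2)q(0)}{\lambda},\qquad\lambda\neq0.
\end{equation}

\begin{obs}[cf.\ {\cite[Lemma 3.7]{Z1}}]\label{o:kernel}
If $k\in\HH^1$ and $\mu$ is a real measure, then
$$
\RE T\bigl[k\,\KK[\mu]\bigr]=\PP\bigl[\bar\zeta k(\zeta)\,d\mu(\zeta)\bigr].
$$
\end{obs}

\begin{proof}
For $\zeta\in\TT$ we have $\lambda(K_\zeta+1)=\zeta(K_\zeta-1)$, and therefore
$$
T[kK_\zeta]=a\,\frac{K_\zeta-1}{\lambda}+bK_\zeta+\bar a\lambda(K_\zeta+1)
=\bar\zeta k(\zeta)K_\zeta+(a\bar\zeta-\bar a\zeta).
$$
The last term is purely imaginary. Take real parts and integrate with respect to $\mu$.
\end{proof}

\section{Complex geodesics in convex domains}\label{s:geo}

Fix $D\in\mathcal A^n_d$. Put $E:=\CC^{n-d}\times\RR^d$, and for $z\in\CC^n$ write
$$
\hat z:=(z_{n-d+1},\dots,z_n),\qquad \pr z:=(z_1,\dots,z_{n-d},\RE\hat z)\in E.
$$
Let $c(v):=\sup_{z\in D}\RE(z\bullet v)$. The sets appearing in the theorem are
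\begin{align*}
W_D&:=\{v\in\CC^n:c(v)<\infty\},\\
S_D&:=\{y\in\RR^d:(0,y)\bullet v\le0\text{ for all }v\in W_D\},\\
P_D(v)&:=\{p\in E\cap\overline D:\RE((z-p)\bullet v)<0\text{ for all }z\in D\},\quad v\in E.
\end{align*}
Being convex and open, $D$ is invariant under translations by $\{0\}^{n-d}\times(i\RR)^d$. Hence $W_D\subset E$ and $\pr\overline D\subset\overline D$. Note that $\RE(z\bullet v)=\RE(\pr z\bullet v)$ for $v\in E$. By the separation theorem,
\begin{equation}\label{e:closure}
\overline D=\{z:\RE(z\bullet v)\le c(v)\text{ for all }v\in W_D\}.
\end{equation}
It follows that $W_D$ spans $E$ over $\RR$. Otherwise some non-zero $x\in E$ would satisfy $\RE(x\bullet v)=0$ for all $v\in W_D$, and $D=\operatorname{int}\overline D$ would contain a line of direction $x$.

Call a pair $(\varrho,\nu)$ \emph{admissible} if $\nu$ is a positive measure singular to $\LL$, and $\varrho$ is a Borel map from $\TT$ to the unit sphere of $\RR^d$ with $\varrho\in S_D$ $\nu$-a.e. For $d=0$ this is to be read as $\nu=0$.

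\begin{lem}[cf.\ {\cite[Lemma 3.3]{ZZ}}]\label{l:discs}
Every $\varphi\in\OO(\DD,D)$ has a boundary measure of the form $\RE\varphi^*\,d\LL+(0,\varrho)\,d\nu$ with $(\varrho,\nu)$ admissible. Moreover, if $\omega$ is a positive measure and $y:\TT\to\RR^d$ is a bounded Borel map with $y\in S_D$ $\omega$-a.e., then $g:=\varphi^a+\KK[(0,y)\,d\omega]$ maps $\DD$ into $\overline D$.
\end{lem}

\begin{proof}
We have $\RE(\pr\varphi\bullet v)\le c(v)$ for $v\in W_D$, and $W_D$ spans $E$. So by (H), $\pr\varphi=\PP[\mu]$ for an $E$-valued measure $\mu$ with
\begin{equation}\label{e:mu}
\RE(v\bullet\mu)\le c(v)\,\LL,\qquad v\in W_D.
\end{equation}
In particular, $\RE\mu$ is the boundary measure of $\varphi$. By (R), the first $n-d$ components of $\mu$ are absolutely continuous. Thus (F) gives $\mu=\pr\varphi^*\,d\LL+(0,\varrho)\,d\nu$, where $\nu$ is the variation of the singular part of $\mu$ and $\|\varrho\|=1$. Taking singular parts in \eqref{e:mu}, for $v$ in a countable dense subset of $W_D$, we get $\varrho\in S_D$ $\nu$-a.e. Finally,
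$$
\RE(g\bullet v)=\PP\bigl[\RE(\varphi^*\bullet v)\,d\LL+(0,y)\bullet v\,d\omega\bigr]\le c(v),\qquad v\in W_D,
$$
and \eqref{e:closure} applies.
\end{proof}

For $\varphi\in\OO(\DD,D)$, $h\in\OO(\DD,\CC^n)$ and $z\in\CC^n$ put
$$
q_z:=h\bullet(z-\varphi),\qquad \psi_z=\psi_z^\varphi:=T[q_z].
$$
These are the functions $\psi_z$ of \cite{Z1} and \cite{ZZ}. We say that $h$ is \emph{dual} to $\varphi$ if
$$
\RE\psi_{\varphi(0)}(0)\ne0\qquad\text{and}\qquad\RE\psi_z(\lambda)\le0,\quad\lambda\in\DD,\ z\in D.
$$
Note that $\psi_{\varphi(0)}(0)=-h(0)\bullet\varphi'(0)$. By \eqref{e:ReT} and continuity in $z$, a dual map satisfies
\begin{equation}\label{e:dual}
\RE\frac{h(\lambda)\bullet(z-\varphi(\lambda))-(1-|\lambda|^2)\,h(0)\bullet(z-\varphi(0))}{\lambda}\le0
\end{equation}
for $0<|\lambda|<1$ and $z\in\overline D$. Let $\HH^n_d$ be the set of maps $h$ with all components in $H^1$ and the last $d$ components in $\HH^1$.

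The next lemma is \cite[Lemma 3.4]{Z1}. The idea of solving $q_z(\lambda)=0$ for $\lambda$ goes back to Lempert, and the argument follows \cite[Lemma 8.2.2]{JP} and \cite{Z1}.

\begin{lem}\label{l:inverse}
If $\varphi\in\OO(\DD,D)$ has a dual map $h$, then $\varphi$ is a complex geodesic.
\end{lem}

\begin{proof}
Let $\varepsilon>0$ and $z\in D$. By \eqref{e:dual}, $\RE(q_z(\lambda)/\lambda-\varepsilon)<0$ when $|\lambda|$ is close to $1$. By the argument principle, $q_z(\lambda)-\varepsilon\lambda$ has exactly one zero $f_\varepsilon(z)$ in $\DD$, and this zero is simple. The implicit function theorem shows that $f_\varepsilon:D\to\DD$ is holomorphic. Clearly $f_\varepsilon(\varphi(0))=0$. By Montel's theorem and the maximum principle, along some sequence $\varepsilon\to0$ these functions converge to an $f\in\OO(D,\DD)$ with $f(\varphi(0))=0$ and
$$
h(f(z))\bullet\bigl(z-\varphi(f(z))\bigr)=0,\qquad z\in D.
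$$
Put $z=\varphi(\lambda)$ and differentiate at $\lambda=0$. As $h(0)\bullet\varphi'(0)\ne0$, we get $(f\circ\varphi)'(0)=1$. By the Schwarz lemma, $f\circ\varphi=\mathrm{id}_\DD$.
\end{proof}

The following converse serves only to show that the map $h$ in Theorem~\ref{t:geo} always exists. The deformation $f_t$ in its proof comes from \cite{Z1}. The conclusion $\RE T[q_z]\le0$ is an instance of the known description of infinitesimal generators on the disc (see \cite{AERS}).

\begin{lem}\label{l:dual}
Every complex geodesic $\varphi$ for $D$ has a dual map $h\in\HH^n_d$.
\end{lem}

\begin{proof}
Let $f$ be a left inverse of $\varphi$ and put $h_j:=\frac{\partial f}{\partial z_j}\circ\varphi$. Then $\psi_{\varphi(0)}(0)=-1$. For $z\in D$ and $t\in[0,1]$, the function $f_t:=f\circ(\varphi+t(z-\varphi))$ maps $\DD$ to $\DD$, and $f_t(\lambda)=\lambda+tq_z(\lambda)+O(t^2)$. For fixed $\lambda\ne0$ the Schwarz--Pick lemma gives
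$$
1\ge\left|\frac{f_t(\lambda)-f_t(0)}{\lambda\bigl(1-\overline{f_t(0)}f_t(\lambda)\bigr)}\right|=\bigl|1+t\psi_z(\lambda)+O(t^2)\bigr|,\qquad t\to0^+.
$$
Hence $\RE\psi_z\le0$, and $h$ is dual to $\varphi$.

Now use the identity $T[sh_j]=\psi_{\varphi(0)+se_j}-\psi_{\varphi(0)}$, $s\in\CC$. Taking $s$ small, we see from (H) that $\RE T[h_j]$ and $\RE T[-ih_j]$ are Poisson integrals of measures. Up to bounded harmonic functions, they are the real and imaginary parts of $(h_j-h_j(0))/\lambda$. So $h_j\in H^1$ by (R). If $j>n-d$, then $\varphi(0)+ite_j\in D$ for all real $t$, which forces $\RE T[ih_j]\equiv0$. Thus $T[ih_j]\equiv ib$ with $b\in\RR$, that is, $h_j(\lambda)=h_j(0)+b\lambda+\overline{h_j(0)}\lambda^2$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.7]{ZZ}}]\label{t:geo}
Let $\varphi$ be a complex geodesic for $D\in\mathcal A^n_d$, with boundary measure $\RE\varphi^*\,d\LL+(0,\varrho)\,d\nu$ as in Lemma~\ref{l:discs}. Let $h\in\HH^n_d$ be any map dual to $\varphi$. Then:
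\begin{enumerate}[(i)]
\item $\pr\varphi^*(\zeta)\in P_D(\bar\zeta h^*(\zeta))$ for $\LL$-a.e.\ $\zeta\in\TT$;
\item the measure $\bar\zeta\hat h(\zeta)\bullet\varrho(\zeta)\,d\nu(\zeta)$ is null.
\end{enumerate}
Suppose further that $(\varrho',\nu')$ is admissible and that $\bar\zeta\hat h(\zeta)\bullet\varrho'(\zeta)\,d\nu'(\zeta)$ is null. Let $\tau\in\MM^n$ satisfy $\tau^a=\varphi^a$ and $\tau^s=\KK[(0,\varrho')\,d\nu']$. Then either $\tau(\DD)\subset\partial D$, or $\tau$ maps $\DD$ into $D$ and is a complex geodesic for $D$.
\end{thm}

\begin{proof}
(i) Since $h(0)\ne0$, for a.e.\ $\zeta$ the limits $\varphi^*(\zeta)\in\overline D$ and $v:=\bar\zeta h^*(\zeta)\in E\setminus\{0\}$ exist. Letting $\lambda\to\zeta$ radially in \eqref{e:dual}, we get $\RE((z-\pr\varphi^*(\zeta))\bullet v)\le0$ for $z\in D$. The inequality is strict because $D$ is open and $v\ne0$.

(ii) Let $w(\zeta):=\bar\zeta\hat h(\zeta)\bullet\varrho(\zeta)\in\RR$ and $\sigma:=\KK[(0,(\sgn w)\varrho)\,d\nu]$. Since $1+\sgn w\ge0$, Lemma~\ref{l:discs} shows that
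$$
g:=\varphi+\sigma=\varphi^a+\KK\bigl[(0,(1+\sgn w)\varrho)\,d\nu\bigr]
$$
maps $\DD$ into $\overline D$. Put $z=g(\lambda)$ in \eqref{e:dual} and average over $|\lambda|=r$. For holomorphic $F$, the mean of $F(\lambda)/\lambda$ over this circle is $F'(0)$. Therefore
$$
\RE\,(h\bullet\sigma)'(0)\le(1-r^2)\RE\bigl(h(0)\bullet g'(0)\bigr),\qquad 0<r<1.
$$
By Observation~\ref{o:kernel} at $\lambda=0$, the left side equals $\frac1{2\pi}\int_\TT|w|\,d\nu$. Letting $r\to1$ gives (ii).

We turn to $\tau$. By Lemma~\ref{l:discs}, $\tau(\DD)\subset\overline D$. If $\tau(\lambda_0)\in\partial D$ for some $\lambda_0$, choose $v$ with $\RE(z\bullet v)<\RE(\tau(\lambda_0)\bullet v)$ for all $z\in D$. By the maximum principle $\RE(\tau\bullet v)$ is constant, so $\tau(\DD)\subset\partial D$.

Otherwise $\tau(\DD)\subset D$. By Observation~\ref{o:kernel}, (ii) and the assumption on $(\varrho',\nu')$,
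$$
\RE\psi_z^\tau-\RE\psi_z^\varphi=\RE T[h\bullet\varphi^s]-\RE T[h\bullet\tau^s]=0.
$$
So $\RE\psi_z^\tau\le0$ for $z\in D$. The real affine function $z\mapsto\RE\psi_z^\tau(0)$ is non-positive on the open set $D$ and non-zero at $\varphi(0)$. Hence it is negative on $D$, in particular at $\tau(0)$. Thus $h$ is dual to $\tau$, and $\tau$ is a complex geodesic by Lemma~\ref{l:inverse}.
\end{proof}

By \cite[Theorem 3.9]{ZZ}, the existence of an $h\in\HH^n_d$ satisfying (i) and (ii) is also sufficient for $\varphi\in\OO(\DD,D)$ to be a geodesic, provided that $z_1,\dots,z_{n-d}$ are bounded on $D$. It is asked there whether this proviso can be dropped. It cannot, as one sees by taking the square root of the half-plane example in \cite[Section 3]{Z1}.

\begin{ex}
Let $D:=\{z\in\CC:|\IM z|<\RE z\}\in\mathcal A^1_0$ and
$$
\varphi(\lambda):=\sqrt{\frac{1+\lambda^2}{1-\lambda^2}},\qquad h(\lambda):=-\lambda\varphi(\lambda),
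$$
with the principal square root. Then $\varphi(\DD)\subset D$ and $h\in H^1$. If $\zeta\in\TT$ and $\zeta^4\ne1$, then $\varphi^*(\zeta)=te^{\pm i\pi/4}$ with $t>0$, so
$$
\RE\bigl[\bar\zeta h^*(\zeta)(z-\varphi^*(\zeta))\bigr]=-t\RE(e^{\pm i\pi/4}z)<0,\qquad z\in D.
$$
Thus (i) holds, and (ii) is void. But $\varphi$ is even, so it has no left inverse.
\end{ex}

\section{$\CC$-convexity of semitube domains}\label{s:semi}

\begin{thm}\label{t:semi}
A $\CC$-convex semitube domain $G\subset\CC^n$ is convex or has the form $\Omega\times\CC$ with $\Omega\subset\CC^{n-1}$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 4.1]{ZZ}. Indeed, if $\mathcal S_B=\Omega\times\CC$, then $\partial B$ is a union of lines parallel to the last axis. If $\partial B$ contains no such line, it is therefore empty, and $\mathcal S_B=\CC^n$ is convex. Conversely, every convex domain is $\CC$-convex. Non-convex $\CC$-convex products $\Omega\times\CC$ do exist, see \cite[Remark 4.2]{ZZ}.
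\end{rem}

We use two standard properties of an arbitrary $\CC$-convex domain $G$. The first is linear convexity \cite[Theorem 2.3.9]{APS}: for each $w\notin G$ there is a complex affine function which vanishes at $w$ and has no zero in $G$.

The second is that every continuous function $m:G\to\CC\setminus\{0\}$ has a continuous argument. To see this, fix $z_0\in G$ and a value of $\arg m(z_0)$. For $z\in G$, continue $\arg m$ along a path in $G$ of the form $z_0+\gamma(t)(z-z_0)$, where $\gamma$ joins $0$ to $1$ in $\CC$. By $\CC$-convexity such a $\gamma$ exists and the result does not depend on it. The result is continuous in $z$, because the same $\gamma$ serves for all nearby points.

\begin{proof}[Proof of Theorem~\ref{t:semi}]
We start with a remark.
\begin{itemize}
\item[$(*)$] If a complex affine function depends on $z_n$ and has no zero in $G$, then some constant multiple $\ell$ of it satisfies $\partial\ell/\partial z_n=\pm1$ and $\RE\ell>0$ on $G$.
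\end{itemize}
Indeed, if $\partial\ell/\partial z_n=1$, then the connected set $\ell(G)$ omits $0$ and is invariant under imaginary translations. So it lies on one side of the imaginary axis.

Assume that $G$ is not of the form $\Omega\times\CC$. Then some line $z+\CC e_n$ meets both $G$ and its complement. Apply linear convexity at a point of this line outside $G$. The resulting function depends on $z_n$, so we may fix a function $\ell$ as in $(*)$.

It suffices to find, for each $w\notin G$, a real affine function vanishing at $w$ and positive on $G$, since then $G$ is an intersection of half-spaces. Take a complex affine $m$ with $m(w)=0$ and no zero in $G$. If $m$ depends on $z_n$, we are done by $(*)$. Suppose that it does not, and let $\theta$ be a continuous argument of $m$ on $G$. As $m$ is an open map, $\theta(G)$ is an open interval. If its length is at most $\pi$, then $\RE(e^{i\alpha}m)>0$ on $G$ for some real $\alpha$, and we are done again.

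Otherwise choose $p,q\in G$ with $\pi<\theta(p)-\theta(q)<2\pi$. Then $m(p)/m(q)\notin\RR$, so the real lines
$$
\frac{\ell(p)+i\RR}{m(p)}\qquad\text{and}\qquad\frac{\ell(q)+i\RR}{m(q)}
$$
in $\CC$ are not parallel, and meet at a point $\beta$. Translations by $i\RR e_n$ preserve $G$, $m$ and $\theta$. Moving $p$ and $q$ by such translations, we may assume that $\ell=\beta m$ at $p$ and at $q$, and hence on the complex line $L$ through them. Then $\RE(\beta m)=\RE\ell>0$ on the connected set $L\cap G$. This gives $|\theta(p)-\theta(q)|<\pi$, a contradiction.
\end{proof}

\end{document}
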